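# EXACTLY THREE FERMION FAMILIES FROM A SINGLE SPINOR IN FOURTEEN DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one Weyl spinor on $\mathbb R^{14}$, coupled only to a metric and to one Abelian magnetic field, can yield exactly three families of quarks and leptons. The gauge group is the isometry group $U(2)\times U(3)$ of a smooth, complete metric on the ten extra dimensions. There is no other massless fermion, and a gap separates the families from the rest of the spectrum. Each multiplet is bound to a vortex in the shape of the gauge orbits, and any other number of families can be obtained in the same way. Fourteen is the least dimension in which a single spinor with these couplings can give the Standard Model multiplets. If the extra space is required to be compact, the least dimension is sixteen. Three is the least odd number of families for which all perturbative four dimensional anomalies can cancel, including those of the Abelian charge. The spinor is treated as a test field in a prescribed background.

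*PACS:* 12.10.-g, 04.50.+h

&nbsp;

A geometrical theory of matter should account for the quantum numbers of quarks and leptons without putting them into the fundamental field. Maraner [1] proposed to obtain them from a single spinor on $\mathbb R^{1,3}\times\mathbb C^2\times\mathbb C^3$, confined near four dimensional space-time by a magnetic coupling. He found the multiplets of a family among the first Landau levels.

Three things separate that spectrum from the observed one. Each multiplet solves the field equation for its own value of the fourteen dimensional mass term. The known multiplets are followed by infinitely many unknown ones. Finally, the number of families is the Landau degeneracy, which is infinite on $\mathbb R^{10}$. Here we remove all three difficulties. We keep the dimension, the topology, the group and the single magnetically coupled spinor, and we give up the requirement that the magnetic field be covariantly constant.

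### *Chiral fermions from extra dimensions*

Let space-time be $\mathbb R^{1,3}\times X$, with $X$ connected, oriented, complete, without boundary and of even dimension. Matter is one massless Weyl spinor, minimally coupled to the metric and to one Abelian potential $A$ (in general, a spin$^c$ connection). Gauge transformations are isometries of $X$, lifted to the spinors so as to preserve the connection. Four dimensional masses are given by the self-adjoint operator
$$D=\gamma^j(-i\nabla_j-A_j)$$
on $X$. Let $\ker^\pm D$ denote its square integrable zero modes of either chirality. The massless left-handed fermions form the representation
$$\ker^+D\ \oplus\ \overline{\ker^-D},$$
and they couple through it to the gauge fields of the isometries [2].

For compact $X$ and an uncharged spinor this representation is never chiral [2, 3]. A magnetic field evades the obstruction [4], but the models that reach a whole family in this way use several fields. Dvali, Randjbar-Daemi and Tabbash [5] use six components with separate magnetic charges on $\mathbb{CP}^1\times\mathbb{CP}^2$. Dolan and Nash [6] use several bundles on $\mathbb{CP}^2\times\mathbb{CP}^3$ and gauge the holonomy group. Shaya [7] obtains three families from a field that already lies in the $\mathbf{16}$ of $Spin(10)$.

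Wetterich [8] observed that non-compact spaces also evade the obstruction, and obtained chiral generations from one spinor in eighteen dimensions; see [9] for related six dimensional models. Baptista [10] encodes one family in a twelve dimensional spinor, without computing its masses, and relates chirality to gauge fields that do not come from isometries.

The closest result is due to Krasnov [11]. He computes the exact kernel of $D$ on the canonical bundle of $\mathbb{CP}^1\times\mathbb{CP}^2$ and assembles one family from several line bundles. He also shows that on that space a single line bundle gives at most one type of Standard Model multiplet.

### *The fermionic sector from one field*

Write $G=U(1)\times SU(2)\times SU(3)$, and let $\mathbf{16}$ denote a left-handed family including the conjugate of $\nu_R$. We prove three statements.

**I.** *For every $N\ge1$ there are a smooth complete metric of bounded curvature on $\mathbb R^{10}$, with connected isometry group $U(2)\times U(3)$, and a smooth invariant potential $A$, such that*
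$$\ker^+D=N\times\mathbf{16},\qquad \ker^-D=0,$$
*and zero is isolated in the spectrum of $D$.*

**II.** *For every $N\ge 1$ the same kernel, as a representation of $G$, occurs on a compact connected $X$ of dimension twelve.*

**III.** *Both dimensions are minimal. Suppose that $\ker D$ is finite dimensional and that each of the five complex multiplets of a family has non-zero net chirality, other states being allowed. Then $\dim X\ge10$, and $\dim X\ge12$ if $X$ is compact.*

The first three sections prove I. The fourth proves II and III, and the last discusses consequences.

## 1 Space-time structure

The index $a=w,s$ labels weak and strong directions, of complex dimensions $d_w=2$ and $d_s=3$. The generic orbit of $U(2)\times U(3)$ in $\mathbb C^2\times\mathbb C^3$ is
$$O=S^3\times S^5 ,$$
and the orbits are labeled by two radii $\rho=(\rho_w,\rho_s)$. We build a background by choosing a homogeneous metric and potential on each orbit. The fundamental length is set to one.

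### *The shape of an orbit*

The two Hopf fibrations make $O$ a torus bundle over $B=\mathbb{CP}^1\times\mathbb{CP}^2$. Let $K_a$ generate the Hopf circles and let $\theta^a$ be the dual connection forms. The unit round metrics are $g_a+(\theta^a)^2$, where $g_a$ is the Fubini–Study metric, and $d\theta^a$ is twice its Kähler form. Consider
$$g_p=r_w^2\,g_w+r_s^2\,g_s+|\kappa_w\theta^w+\kappa_s\theta^s|^2,\qquad A_p=\alpha_w\theta^w+\alpha_s\theta^s .$$
The parameters $p=(r,\kappa,\alpha)$ range over the convex set
$$P=\{\,r_w,r_s,\kappa_w>0,\quad \kappa_s\in\mathbb C,\ \operatorname{Im}\kappa_s>0,\quad \alpha\in\mathbb R^2\,\}.$$
The vertical tangent plane is thus identified with $\mathbb C$, and $K_a$ with $\kappa_a$. The phase of $\kappa_s$ is the angle between the two circles. We write $\tau_a$ for the dual basis,
$$\operatorname{Re}(\bar\kappa_a\tau_b)=\delta_{ab},$$
and $p_0$ for the product of unit spheres with $\alpha=0$.

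### *Slowly varying backgrounds*

Fix a smooth odd function $f$ with $f'(0)=1$, $f'''(0)<0$, $f''<0$ on $(0,2)$ and $f=1$ on $[2,\infty)$. The *reference background* on $\mathbb R^{10}$ is the product of two cigars,
$$\sum_a\left(d\rho_a^2+f(\rho_a)^2g_{S^{2d_a-1}}\right),\qquad A=0 .$$
A cigar over $S^k$ has scalar curvature $-2kf''/f+k(k-1)(1-f'^2)/f^2$, which is bounded below by a positive constant.

Now let $p:\mathbb R^2\to P$ be a smooth map with compact image and bounded derivatives, equal to $p_0$ outside the quadrant $x_1,x_2>2$. For small $\varepsilon>0$ we replace the reference background, in the region $\rho_w,\rho_s>2$, by
$$g=d\rho_w^2+d\rho_s^2+g_{p(\varepsilon\rho)},\qquad A=A_{p(\varepsilon\rho)} .\tag{1}$$
The result is smooth, invariant, complete and of bounded curvature. The map $p$ will be chosen in Section 3.

### *The multiplets*

Spinors carry a double cover of $U(2)\times U(3)$. Under it the constant spinors of flat $\mathbb R^{10}$ split into twelve multiplets
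$$\lambda(k_w,k_s)=\Lambda^{k_w}\mathbb C^2\otimes\Lambda^{k_s}\mathbb C^3\otimes{\det}^{-1/2}.$$
The *Hopf charges* $n_a$ of a spinor field are the eigenvalues of the Lie derivatives $-i\mathcal L_{K_a}$. On these multiplets $n_a=d_a/2-k_a$. Two combinations of them are
$$\mathsf Y=\tfrac13n_s-\tfrac12n_w,\qquad \mathsf B-\mathsf L=\tfrac23n_s .$$
The six multiplets with $k_w+k_s$ even form the $\mathbf{16}$ of grand unification [12], and the other six are their conjugates.

| $(k_w,k_s)$ | $(n_w,n_s)$ | $(\mathsf I,\mathsf C)_{\mathsf Y}$ | particle |
|---|---|---|---|
| $(0,0)$ | $(1,\frac32)$ | $(\mathbf 1,\mathbf 1)_0$ | $\nu_R^*$ |
| $(2,0)$ | $(-1,\frac32)$ | $(\mathbf 1,\mathbf 1)_1$ | $e_R^*$ |
| $(1,3)$ | $(0,-\frac32)$ | $(\mathbf 2,\mathbf 1)_{-1/2}$ | $(\nu_L,e_L)$ |
| $(0,2)$ | $(1,-\frac12)$ | $(\mathbf 1,\bar{\mathbf 3})_{-2/3}$ | $u_R^*$ |
| $(2,2)$ | $(-1,-\frac12)$ | $(\mathbf 1,\bar{\mathbf 3})_{1/3}$ | $d_R^*$ |
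| $(1,1)$ | $(0,\frac12)$ | $(\mathbf 2,\mathbf 3)_{1/6}$ | $(u_L,d_L)$ |

*Table 1: A left-handed family. Our sign for $\mathsf Y$ is opposite to that of [1].*

## 2 Spinor in a background

A fermion in a plane, with a complex mass that winds once around a simple zero, has one normalizable chiral zero mode [13]. In our case the plane is that of the radii, and the mass is the Dirac operator $D_p$ of the orbit. For each multiplet we therefore look for a point of $P$ where its mass has a simple zero while all other masses remain non-zero.

### *The Dirac operator of an orbit*

The vertical orthonormal coframe is $e^1+ie^2=\sum_a\kappa_a\theta^a$. We identify the spinor bundles for different $p$ by using this coframe and rescaling the horizontal frames. The Kaluza–Klein formula for the Dirac operator [14] has one term for each vertical direction:
$$D_p=D_{\rm hor}+\sum_{j=1,2}\gamma^j\left(-i\mathcal L_{e_j}-A_p(e_j)-\tfrac i4\gamma(de^j)\right).$$
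Here $\gamma(F)=\sum_{k<l}F_{kl}\gamma^k\gamma^l$. We have $-\frac i4\gamma(d\theta^a)=\Sigma_a/r_a^2$, where $\Sigma_a$ is the spin along the Kähler form. The eigenvalues of $\Sigma_w$ are $\pm\frac12$, and those of $\Sigma_s$ are $0,\pm1$. Displaying the two vertical spin components, we find at fixed Hopf charges
$$D_p=\begin{pmatrix}D_B&\bar m\\ m&-D_B\end{pmatrix},\qquad m=\sum_a\left[(n_a-\alpha_a)\tau_a+\frac{\kappa_a}{r_a^2}\Sigma_a\right].\tag{2}$$
The chirality $\Gamma_O$ is the product of the chirality of $B$ and the vertical $\sigma_3$. The operator $D_B$ is the sum of the anticommuting operators $D_a/r_a$, where $D_a=\sqrt2(\bar\partial+\bar\partial^\dagger)$ acts on forms on $\mathbb{CP}^{d_a-1}$ with values in $\mathcal O(n_a-d_a/2)$.

By Hodge theory the forms on each factor split into irreducible harmonic multiplets and into *pairs* of irreducible multiplets exchanged by $D_a$. On a pair, $D_a/r_a$ has eigenvalues $\pm\mu_a\ne0$ and $\Sigma_a$ takes two consecutive values. On a harmonic multiplet we set $\mu_a=0$. Taking products, we obtain *blocks* made of one, two or four copies of an irreducible representation. On a block,
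$$D_B^2=M^2=\mu_w^2+\mu_s^2 .$$

Introduce
$$u=\frac{\kappa_w}{2r_w^2},\qquad v=\frac{\kappa_s}{2r_s^2},\qquad u_\pm=u\pm v,$$
and let $z$ be the mean value of $m$ on the block:
$$z=\sum_a(n_a-\alpha_a)\tau_a+2u\langle\Sigma_w\rangle+2v\langle\Sigma_s\rangle .\tag{3}$$
For a fixed metric, $\alpha\mapsto z$ is an affine isomorphism from $\mathbb R^2$ to $\mathbb C$.

The chiral half of (2) on a block is the square matrix
$$T=\begin{pmatrix}m_{\rm even}&-C^\dagger\\ C&\bar m_{\rm odd}\end{pmatrix},$$
where $C$ is the part of $D_B$ from even to odd forms. In size two, $C=M$ and $m$ takes the values $z\pm u$ or $z\pm v$. In size four, up to exchanging even and odd,
$$m_{\rm even}=\operatorname{diag}(z+u_+,\,z-u_+),\quad m_{\rm odd}=\operatorname{diag}(z-u_-,\,z+u_-),\quad C=\begin{pmatrix}\mu_w&-\mu_s\\ \mu_s&\mu_w\end{pmatrix}.$$
We use $\det T=\det m_{\rm even}\,\det(\bar m_{\rm odd}+Cm_{\rm even}^{-1}C^\dagger)$. Up to complex conjugation, the determinants in the three sizes are
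$$\begin{aligned}
\Delta_1&=z,\\
\Delta_2&=(z+u)(\bar z-\bar u)+M^2\qquad(\text{or the same with }v),\\
\Delta_4&=(z^2-u_+^2)(\bar z^2-\bar u_-^2)+2M^2|z|^2+2(\mu_s^2-\mu_w^2)\,u_+\bar u_-+M^4 .
\end{aligned}$$

### *Zeros of the determinants*

A zero is called *simple* if the real Jacobian of $z\mapsto\Delta$ does not vanish there. We need three properties.

**(a)** *At a zero, $|z|^2+M^2\le(|u|+|v|)^2$.*

If $m$ is replaced by $z$, all singular values of $T$ equal $\sqrt{|z|^2+M^2}$. The replacement changes $T$ by at most $|u|+|v|$ in norm.

**(b)** *Each determinant has at most four zeros in the $z$ plane.*

For $\Delta_2$ the imaginary part forces $z=tu$ with $t$ real, and then $(1-t^2)|u|^2=M^2$. For $\Delta_4$ put $\zeta=z^2$, so that
$$\Delta_4=(|\zeta|+M^2)^2-u_+^2\bar\zeta-\bar u_-^2\zeta+\text{const}.$$
The imaginary part is $4\operatorname{Im}(\bar u\bar v\zeta)+\text{const}$, which vanishes on a straight line. On that line the real part is strictly convex. Hence there are at most two values of $\zeta$.

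**(c)** *In the limiting case $u=v>0$, there is no zero if $u<M$ and there is a simple zero if $u>M$.*

This is clear for $\Delta_1$, where $M=0$. The zeros of $\Delta_2$ are the real solutions of $z^2=u^2-M^2$, with Jacobian $-4uz$. The last determinant factorizes:
$$\Delta_4=(|z|^2+M^2-2u\bar z)(|z|^2+M^2+2u\bar z).$$
Its zeros are the real solutions of $z^2\mp2uz+M^2=0$. At $z=u+\sqrt{u^2-M^2}$ the first factor has Jacobian $4u(z-u)\neq0$, and the second factor does not vanish.

Let $P^\times$ be the open set on which $D_p$ is invertible. It contains $p_0$ by the Lichnerowicz formula. Moreover,

*the set $P^\times$ is connected.*

Indeed, fix the metric and let $\alpha$ vary in a bounded set. By (a) and (3), a singular block has bounded Hopf charges and bounded $M$, and there are finitely many such blocks. By (b), the singular values of $\alpha$ then form a locally finite subset of the plane, whose complement is connected. Thus the open set $P^\times$ projects onto the convex set of metrics with connected fibers, and it is connected.

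### *Quarks and leptons as lowest levels*

*Among the blocks with the Hopf charges of $\lambda=\lambda(k_w,k_s)$, exactly one has the smallest $M$, and it carries $\lambda$.*

It suffices to consider one factor. At fixed $n_a$, Parthasarathy's formula [15] gives $D_a^2$ as a constant plus a positive multiple of the Casimir operator of $SU(d_a)$. The center of $SU(d_a)$ lies in the Hopf circle, so $n_a$ fixes the duality or triality of the representation. In each such class of $SU(2)$ or $SU(3)$, the exterior power has strictly the smallest Casimir eigenvalue.

It remains to count its copies. Spinors on $U(d)/U(d-1)$ are induced from $\Lambda^\bullet\mathbb C^{d-1}\otimes\det^{-1/2}$, and
$$\Lambda^k\mathbb C^d=\Lambda^k\mathbb C^{d-1}\oplus\Lambda^{k-1}\mathbb C^{d-1}.$$
By Frobenius reciprocity there is one copy for $k=0,d$, and there are two otherwise. In the second case $\mathcal O(-k)$ has no cohomology, so the two copies form a single pair. This proves the statement.

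### *Making one multiplet massless*

*For each of the twelve multiplets $\lambda$ there is a point $p_\lambda\in P$ at which the determinant of its block has a simple zero and every other block is invertible.*

Fix $r_w^2=\sqrt2$ and $r_s=1$; this fixes all values of $M$. Let $M_0$ be the value for $\lambda$, and let $M_1>M_0$ be the next value at the same Hopf charges. Choose
$$M_0<u<M_1,\qquad v=ue^{i\delta}.$$
By (c), the determinant of $\lambda$ has a simple zero at $\delta=0$. It persists for small $\delta>0$, where the metric is non-degenerate. Through (3) it then determines a potential $\alpha(\delta)$.

Suppose that along a sequence $\delta\to0$ some other block is singular at $\alpha(\delta)$. Denote its data by $n'$, $z'$, $M'$. By (a), $z$ and $z'$ are bounded and $M'\le2u$. By (3), the number $Z=\sum_a(n_a-n_a')\tau_a$ is therefore bounded. Now
$$n_w-n_w'=2\sqrt2\,u\operatorname{Re}Z,\qquad n_s-n_s'=2u\operatorname{Re}(e^{-i\delta}Z).$$
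These are bounded integers with $(n_w-n_w')-\sqrt2\,(n_s-n_s')=O(\delta)$. Since $\sqrt2$ is irrational, both vanish for small $\delta$.

Hence $n'=n$ and $M_1\le M'\le2u$. Only finitely many blocks qualify, so one of them recurs along a subsequence. In the limit its determinant has a zero with $u=v<M'$, contradicting (c). Any sufficiently small $\delta$ therefore gives a point $p_\lambda$.

A matrix whose determinant has a simple zero has corank one. So $\ker D_{p_\lambda}$ consists of one copy of $\lambda$ in each chirality.

## 3 Fermion quantum numbers

We prove slightly more than I:

*Take any finite list of multiplets $\lambda(k_w,k_s)$, each with an assigned chirality. Repetitions are allowed, but no multiplet may appear with both chiralities. Then there is a map $p$ such that, for all small $\varepsilon$, the kernel of $D$ in the background (1) is exactly this list. The rest of the spectrum lies outside $(-c\sqrt\varepsilon,c\sqrt\varepsilon)$.*

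In this section $c$ and $C$ denote positive constants independent of $\varepsilon$.

### *From approximate to exact zero modes*

We use the following *counting criterion*. Let $V$ be a finite dimensional space of spinors, invariant under the group and under chirality, whose two chiral halves have no irreducible representation in common. Suppose that, for some $b_0<b_1$,

- $\|D\phi\|\le b_0\|\phi\|$ for all $\phi\in V$;
- $\|D\psi\|\ge b_1\|\psi\|$ on a subspace of the domain of $D$ of codimension at most $\dim V$.

*Then $\ker D\cong V$, and $D$ has no other spectrum in $(-b_1,b_1)$.*

To see this, let $E$ be the spectral subspace of that interval. The second inequality gives $\dim E\le\dim V$. The first shows that the projection $V\to E$ is injective. This projection commutes with the group and with chirality, so $E\cong V$. Finally, $D$ is an invariant map between the chiral halves of $E$, and it vanishes by Schur's lemma.

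Lower bounds will be assembled from the localization identity
$$\|D\psi\|^2=\sum_j\|D(\chi_j\psi)\|^2-\sum_j\big\||d\chi_j|\,\psi\big\|^2,\qquad\sum_j\chi_j^2=1 .\tag{4}$$

### *One vortex for each multiplet*

Keep the metric of $p_\lambda$ fixed and let $\alpha$ range over a small closed disc around its value at $p_\lambda$. Choose the disc so that $D_p$ is singular only at its center, and give it an affine complex coordinate $\beta$ with $|\beta|\le1$.

Let $h$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $h'>0$ in between. On the half-strip $[0,1]\times[0,\infty)$ define $p$ by
$$\beta(x)=1-h(x_2)+h(x_2)\,e^{\pm2\pi ih(x_1)} .$$
This function equals $1$ on the boundary. It has one simple zero, at $h(x_1)=h(x_2)=\frac12$, and the sign in the exponent selects the orientation of that zero.

Since $P^\times$ is connected, a smooth path in $P^\times$ joins the point $\beta=1$ to $p_0$. We run through this path across a collar of the half-strip, independently of $x_2$ for large $x_2$.

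Now place one such half-strip for each entry of the list in the quadrant $x_1,x_2>2$, parallel and disjoint, and set $p=p_0$ elsewhere. The operator $D_{p(x)}$ is invertible except at finitely many *cores* $x^{(j)}$, and on $O$
$$\|D_{p(x)}\psi\|\ge c\,\min\Big(1,\ \min_j|x-x^{(j)}|\Big)\,\|\psi\| .\tag{5}$$
Near a core this follows from the simplicity of the zero. Elsewhere it follows because $p$ stays in a compact subset of $P^\times$.

### *Spectrum and particle states*

In the region $\rho_w,\rho_s>2$, absorb the square root of the volume of the orbit into the spinor. Then
$$D=D_\rho+D_{p(\varepsilon\rho)}+O(\varepsilon),\qquad D_\rho=-i\Gamma_O\left(\sigma_1\partial_{\rho_w}+\sigma_2\partial_{\rho_s}\right),\tag{6}$$
where the Pauli matrices now act on the radial spin. The remainder is a bounded multiplication operator, because it is linear in the radial derivatives of the frame and of the volume.

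Set $\eta=\varepsilon^{2/5}$. We apply (4) with functions of $x=\varepsilon\rho$ supported in the three kinds of region below. They can be chosen with $|d\chi|\le C\varepsilon/\eta$, so the last term of (4) is at most $C\varepsilon^{6/5}\|\psi\|^2$.

**Near the axes, $\min(x_1,x_2)<2$.** The background is the reference one. The Lichnerowicz formula gives $\|D\psi\|\ge c\|\psi\|$.

**Away from the cores, $x_1,x_2>1$ and $|x-x^{(j)}|>\eta$ for all $j$.** The anticommutator of $D_\rho$ and $D_p$ is $\varepsilon$ times a first order operator along the orbit, with bounded coefficients. The elliptic estimate on $O$ gives
$$\|(D_\rho+D_p)\psi\|^2\ge\|D_p\psi\|^2-C\varepsilon\big(\|D_p\psi\|+\|\psi\|\big)\|\psi\| .$$
Since $\varepsilon\ll\eta^2$, (5) and (6) yield $\|D\psi\|\ge c\eta\|\psi\|$.

**At a core, $|x-x^{(j)}|<2\eta$.** Only the potential varies here. With $t=\rho-x^{(j)}/\varepsilon$ we have
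$$D=D_0+O(\eta^2),\qquad D_0=D_\rho+D_{p_\lambda}+L,$$
where $L$ is a bounded operator on the orbit, linear in $\varepsilon t$.

Let $\Pi$ project on $\ker D_{p_\lambda}=\lambda\oplus\lambda$. The operator $\Pi L\Pi$ is off-diagonal, and its entry is a non-zero multiple of the differential of $\det T$. It is therefore given by a real linear isomorphism $\mathbb R^2\to\mathbb C$. After a rotation of $t$ and a change of phase,
$$D_K:=D_\rho+\Pi L\Pi=\sum_{i=1,2}\left(-i\gamma_i\partial_i+\varepsilon c_it_i\gamma_i'\right)$$
on the range of $\Pi$. Here $\gamma_i,\gamma_i'$ are four anticommuting $4\times4$ gamma matrices, and $c_1c_2\ne0$. The square is a sum of two oscillators:
$$D_K^2=\sum_i\left(-\partial_i^2+\varepsilon^2c_i^2t_i^2-i\varepsilon c_i\gamma_i\gamma_i'\right).$$
On the whole plane its kernel is one copy of $\lambda$, with a Gaussian profile of width of order $\varepsilon^{-1/2}$. Its other eigenvalues are at least $2\varepsilon\min|c_i|$. The chirality of the kernel changes with the sign of $c_1c_2$. We orient the vortex so as to obtain the chirality in our list.

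For $\phi\in\ker D_K$ put
$$\phi'=-D_{p_\lambda}^{-1}(1-\Pi)L\phi .$$
Then $D_0(\phi+\phi')=(D_\rho+L)\phi'$. On these Gaussians each factor $L$ or $D_\rho$ contributes $O(\sqrt\varepsilon)$. So $\phi'=O(\sqrt\varepsilon)$ and $D_0(\phi+\phi')=O(\varepsilon)$, relative to $\|\phi\|$. Cutting off at $|t|\sim\eta/\varepsilon=\varepsilon^{-3/5}$ produces an exponentially small error. The resulting spinors, for all cores together, span a space $V$ isomorphic to our list, on which
$$\|D\psi\|\le C\varepsilon^{4/5}\|\psi\| .$$

For the lower bound, let $\psi$ be supported at a core and orthogonal to $\ker D_K$. Projecting $D_0\psi$ with $1-\Pi$ and with $\Pi$ gives
$$c\|(1-\Pi)\psi\|\le\|D_0\psi\|+C\eta\|\psi\|,\qquad c\sqrt\varepsilon\,\|\Pi\psi\|\le\|D_0\psi\|+C\eta\|(1-\Pi)\psi\| .$$
Together these imply $\sqrt\varepsilon\,\|\psi\|\le C\|D\psi\|+C\eta^2\|\psi\|$. Since $\eta^2\ll\sqrt\varepsilon$, we obtain $\|D\psi\|\ge c\sqrt\varepsilon\,\|\psi\|$.

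We now insert the three lower bounds in (4). If $\chi_j\psi$ is orthogonal to $\ker D_K$ at every core, which amounts to $\dim V$ linear conditions, then
$$\|D\psi\|^2\ge\left(c\,\varepsilon-C\varepsilon^{6/5}\right)\|\psi\|^2 .$$
The counting criterion applies with $b_0=C\varepsilon^{4/5}$ and $b_1=c\sqrt\varepsilon$. This proves the statement at the head of the section. Taking $N$ copies of Table 1, all of positive chirality, gives the spectrum in I. Three families require eighteen vortices.

### *Symmetries*

To complete I we must exclude further continuous isometries. In the region $\rho_w,\rho_s>2$ outside the half-strips, the metric is the product of two round spheres and a connected flat domain. The three factors have distinct Ricci eigenvalues. A Killing field there is thus an element of $so(4)\oplus so(6)$ plus an infinitesimal motion of the plane.

The rank of the Ricci tensor jumps across $\rho_w=2$ and across $\rho_s=2$. The motion must be tangent to both lines, so it vanishes.

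Straight lines in the quadrant are geodesics of (1). The flow therefore acts by the same rotation on every orbit in the quadrant, and in particular it preserves $g_{p_\lambda}$. That metric contains a non-zero term $\theta^w\theta^s$. Hence the flow preserves both Hopf forms and lies in $U(2)\times U(3)$.

## 4 The number of extra dimensions

Put $y=6\mathsf Y$. Up to conjugation, the five complex multiplets $(\mathsf I,\mathsf C)_y$ are
$$(\mathbf2,\mathbf3)_1,\quad(\mathbf1,\mathbf3)_4,\quad(\mathbf1,\mathbf3)_{-2},\quad(\mathbf2,\mathbf1)_3,\quad(\mathbf1,\mathbf1)_6 .$$
Under the hypothesis of III, each of them or its conjugate occurs in the index $\ker^+D-\ker^-D$. Whichever conjugates occur, the three isospin singlets have distinct values of $y$.

Let $\mathfrak h$ be the Lie algebra of the stabilizer of a principal orbit. The principal orbits fill a dense open set with connected quotient [16]. The spinor bundle therefore restricts to the same homogeneous bundle on all of them.

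### *Eight extra dimensions*

Suppose $\dim X\le8$. Since $\dim G=12$, we have $\dim\mathfrak h\ge4$.

Assume first that $\mathfrak h$ meets $u(1)\oplus su(2)$. After conjugation it contains an element $H=2b\,\mathsf I_3+b'y\ne0$. At a principal point with stabilizer $\mathfrak h$, this element acts trivially on normal directions and rotates at most one tangent plane, with angular velocity $2b$. Its eigenvalues on the spinor fiber therefore lie in a fixed set $\{e+b,\,e-b\}$.

Every multiplet of smooth spinor fields evaluates non-trivially at such a point, so it contains one of these eigenvalues. The three isospin singlets have eigenvalues $b'y$, and this forces $b'=0$. The set then contains $0$, so it is contained in $\{0,\pm2b\}$. But a doublet has eigenvalues $\pm b\ne0$, which is a contradiction.

Otherwise $\mathfrak h$ projects injectively into $su(3)$, so it is isomorphic to $su(3)$ or to $u(2)$. In the first case it is the color algebra itself. Color then acts trivially on $X$ and on the spinors, and there are no quarks. In the second case $X$ is a single compact orbit whose stabilizer has rank two. A maximal torus of $G$ has no fixed point, and the index vanishes by the fixed point formula [17].

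This proves the first bound in III. In particular, no choice of an eight dimensional space, compact or not, can reduce the several line bundles of [11] to one.

### *Ten compact extra dimensions*

Let $X$ be compact. Let $\Phi:X\to\mathfrak g^*$ be one half of the moment map of the determinant line bundle of the spin$^c$ structure, and identify $\mathfrak g^*$ with $\mathfrak g$. We use the following consequence of the theorems of Paradan and Vergne [18, Theorems 1.1 and 1.4 of the arXiv version].

*If the representation of highest weight $\omega$ occurs in the index, there is a face of the Weyl chamber, with stabilizer algebra $\mathfrak l$, such that $[\mathfrak l,\mathfrak l]$ is conjugate to $[\mathfrak h,\mathfrak h]$ and the point $\omega+\varrho_{\mathfrak g}-\varrho_{\mathfrak l}$ lies both on that face and in $\Phi(X)$.*

Here $\varrho$ denotes half the sum of the positive roots. Since the quark doublet occurs, $\mathfrak l$ contains neither simple factor of $\mathfrak g$. So $[\mathfrak l,\mathfrak l]$ is either zero or the standard $su(2)\subset su(3)$.

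After conjugation, $\mathfrak h=[\mathfrak l,\mathfrak l]\oplus\mathfrak a$ with $\mathfrak a$ contained in the center $\mathfrak z$ of $\mathfrak l$. At a principal point $\Phi$ commutes with $\mathfrak h$. Its component along $\mathfrak a$ is half the weight of $\mathfrak a$ on the determinant line, which is the same on all principal orbits. The centralizer of $\mathfrak h$ has $\mathfrak z$ as a Cartan subalgebra, so it moves $\Phi$ into $\mathfrak z$ without changing that component. By density,
$$\Phi(X)\subset G\cdot\mathcal A,$$
where $\mathcal A\subset\mathfrak z$ is an affine subspace of dimension
$$r=\dim\mathfrak z-\dim\mathfrak a=\operatorname{rank}\mathfrak g-\operatorname{rank}\mathfrak h .$$

The principal orbits have dimension $\dim(\mathfrak g/\mathfrak l)+r$. Their codimension is at least $r$, by the following standard argument [16]. The index is non-zero, so some stabilizer has maximal rank [17]. In the non-trivial part of its slice representation, move along a vector lying in a real irreducible subspace for its maximal torus. The rank of the stabilizer drops by at most one, and the new slice gains a trivial direction. Repeating until the slice is trivial takes at least $r$ steps. Thus
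$$\dim X\ge\dim(\mathfrak g/\mathfrak l)+2r .$$

Suppose $\dim X\le10$. Let $q$ be the coefficient of the fundamental isospin weight. The points of $\mathcal A$ supplied by the theorem have $q=\pm1$ for singlets and $q=\pm2$ for doublets. There are two cases.

**$\mathfrak l$ is Abelian.** Then $\dim(\mathfrak g/\mathfrak l)=8$, so $\mathcal A$ is at most a line. Two of the three singlets have the same $q$ and different $y$. Hence $q$ is constant on the line, and no doublet occurs.

**$[\mathfrak l,\mathfrak l]=su(2)$.** Then $\dim(\mathfrak g/\mathfrak l)=6$, so $\mathcal A$ lies in a plane of the three dimensional space $\mathfrak z$. Let $j$ be twice the coefficient of the fundamental color weight. The shift $\varrho_{\mathfrak g}-\varrho_{\mathfrak l}$ gives $j=5$ for a triplet, $j=-5$ for an antitriplet and $j=\pm3$ for a singlet.

Some linear form $c_1j+c_2q+c_3y\ne0$ is constant on $\mathcal A$. Conjugating a multiplet reverses the sign of its point. So the form has a common modulus $k$ on the points
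$$(5,\pm2,1),\quad(5,\pm1,4),\quad(5,\pm1,-2),\quad(\pm3,\pm2,3),$$
for some choice of the signs.

If $c_2=0$, the first three points force $c_3=0$, and the fourth forces $c_1=0$. We may therefore take $c_2=1$ and, since the signs of $q$ are free, $c_3\ge0$. Put $a=5c_1+c_3$ and $b=3c_3$. The quarks require
$$|a\pm2|=|a+b\pm1|=|a-b\pm1|=k .$$
Write $a+b=\epsilon_1k+\epsilon_1'$ and $a-b=\epsilon_2k+\epsilon_2'$, where the $\epsilon$ are signs. The condition $|a\pm2|=k$ then leaves the following solutions.

| signs | $(a,b,k)$ | $3c_1=(3a-b)/5$ |
|---|---|---|
| $\epsilon_1=\epsilon_2,\ \epsilon_1'=\epsilon_2'$ | $(\pm\frac12,0,\frac32),\ (\pm\frac32,0,\frac12)$ | $\pm\frac3{10},\ \pm\frac9{10}$ |
| $\epsilon_1=\epsilon_2,\ \epsilon_1'\ne\epsilon_2'$ | $(\pm1,1,1)$ | $\frac25,\ -\frac45$ |
| $\epsilon_1\ne\epsilon_2,\ \epsilon_1'=\epsilon_2'$ | $(\pm1,1,1),\ (\pm1,3,3)$ | $\frac25,\ -\frac45,\ 0,\ -\frac65$ |
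| $\epsilon_1\ne\epsilon_2,\ \epsilon_1'\ne\epsilon_2'$ | $(0,1,2),\ (0,3,2)$ | $-\frac15,\ -\frac35$ |

*Table 2: The planes compatible with the three quark multiplets.*

The lepton doublet requires $|b\pm3c_1\pm2|=k$, so $3c_1$ must be a multiple of $\frac12$. The only candidate is $c_1=0$, $b=k=3$, and it fails because $|3\pm2|\ne3$. This completes the proof of III.

### *Twelve compact extra dimensions*

We first solve the Abelian problem.

*For every non-empty finite list of characters of $T^3$ there is a compact connected six dimensional spin$^c$ manifold $Z$, with $T^3$ symmetry, whose Dirac kernel is that list in positive chirality.*

Consider the two dimensional cigar $dt^2+f(t)^2d\varphi^2$ with potential $a(t)\,d\varphi$, where $a=0$ near the tip and $a=a_\infty\in\{0,1\}$ for $t\ge2$. The solutions of the Dirac equation of either chirality are
$$f^{-1/2}\exp\Big(ik\varphi\pm\int\frac{k-a}{f}\,dt\Big),\qquad k\in\mathbb Z+\tfrac12 .$$
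They are regular when $\pm k>0$ and normalizable when $\pm(k-a_\infty)<0$. So there is one exponentially decaying zero mode for $a_\infty=1$, and none for $a_\infty=0$. In both cases the rest of the spectrum is separated from zero, because $|k-a_\infty|\ge\frac12$ on the cylindrical end.

Join one cigar of each kind by a cylinder of length $R$, using the gauge transformation $e^{i\varphi}$. This gives a sphere with unit flux. The product of three such spheres has a cube as its $T^3$ orbit space. Each corner is modeled on a product of three cigars, and exactly one corner has a zero mode. Twisting the lift of $T^3$ by a character gives this mode any desired weight.

Take one product for each entry of the list. Form the oriented connected sum of the cubes near their centers, with necks $S^2\times[0,R]$ of unit radius. Over the necks the manifold is $T^3\times S^2\times[0,R]$. In an invariant trivialization the potentials at the two ends are constant one-forms on $T^3$, and we interpolate between them in the middle third of the neck. This defines $Z$.

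Besides the corners, $Z$ is covered by two kinds of region.

- The first is a product of the flat $T^3$, with constant potential, and a three-manifold. The torus factor gives $D^2\ge\frac34$.
- The second is a product of the unit $S^2$, without flux, and a four-manifold. The sphere factor gives $D^2\ge1$.

All overlaps can be given width proportional to $R$, so the error in (4) is $O(R^{-2})$. Let $V$ be spanned by the cut-off corner modes. For large $R$ the counting criterion applies, with $b_0\to0$ and $b_1$ fixed. This proves the Abelian statement.

Now let
$$X=(O\times Z)/T^2,$$
where $T^2$ acts by the Hopf circles and by the first two circles of $T^3$. The group $SU(2)\times SU(3)$ acts on $O$, and $y$ generates the third circle. The space $X$ is a bundle over $B$ with fiber $Z$. Give $B$ its canonical spin$^c$ structure and the metric $R'^2(g_w+g_s)$, and give $X$ the submersion metric defined by the forms $\theta^a$. The fibers are totally geodesic, and [19]
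$$D=D_Z+R'^{-1}D_B+O(R'^{-2}),$$
with a bounded remainder coming from the curvatures $d\theta^a$.

The first two terms anticommute, because $T^2$ preserves $D_Z$. Their sum therefore has a gap of order $1/R'$. A zero mode of $D_Z$ of weight $(j_w,j_s,y)$ contributes to the kernel of this sum the multiplet
$$H^\bullet(\mathbb{CP}^1,\mathcal O(j_w))\otimes H^\bullet(\mathbb{CP}^2,\mathcal O(j_s)),\qquad \mathsf Y=y/6 .$$
The values $j_w=0,1$ give $\mathbf1,\mathbf2$. The values $j_s=0,1,-4$ give $\mathbf1,\bar{\mathbf3},\mathbf3$. All these classes have even degree. We take $N$ copies of the weights
$$(0,0,0),\quad(0,0,6),\quad(1,0,-3),\quad(0,1,-4),\quad(0,1,2),\quad(1,-4,1),$$
which reproduce the rows of Table 1. For large $R'$ the counting criterion applies with $b_0\sim R'^{-2}$ and $b_1\sim R'^{-1}$. This proves II. Besides $G$, this space has the two Hopf circles as isometries.

## 5 Three families, extra charges and gravity

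We return to $\mathbb R^{10}$ and draw three consequences.

### *The magnetic field and odd numbers of families*

For an uncharged spinor in ten dimensions, charge conjugation reverses chirality and preserves the kernel. Then $\ker^-D=\overline{\ker^+D}$, and every left-handed multiplet appears an even number of times. The magnetic coupling introduced in [1] is therefore necessary for three families.

### *Extra charges*

The isometry group contains one Abelian generator besides hypercharge. On our zero modes it is $\mathsf B-\mathsf L$, which plays the role of the extracharge of [1].

There is also the charge $\mathsf F$ under the potential $A$. A left-handed multiplet has $\mathsf F=+1$ if it comes from $\ker^+D$, and $\mathsf F=-1$ if its conjugate lies in $\ker^-D$. By Section 3 this sign can be chosen separately for each of the $6N$ multiplets.

Let $\mathsf F_q$ and $\mathsf F_l$ be the sums of the signs over quark doublets and over lepton doublets. Cancellation of the $SU(2)^2\,\mathsf F$ anomaly requires
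$$3\mathsf F_q+\mathsf F_l=0 .$$
If $N$ is odd then $\mathsf F_q$ is odd, so $N\ge|\mathsf F_l|\ge3$.

For $N=3$, let $\mathsf B_i$ be the baryon number of the $i$-th family and choose
$$\mathsf F=3(\mathsf B_1+\mathsf B_2-\mathsf B_3)-\mathsf L .$$
This takes only the values $\pm1$, so it is realized by one of our backgrounds. Its average over the families is $\mathsf B-\mathsf L$, and $\mathsf F^2=1$. Every triangle anomaly thus reduces to a symmetrized trace of one or three generators of $Spin(10)$ in the $\mathbf{16}$, and all such traces vanish.

*Three is the least odd number of families for which the massless spectrum can be free of all perturbative gauge and mixed gravitational anomalies of $U(2)\times U(3)\times U(1)_{\mathsf F}$.*

### *Finite four dimensional couplings*

The metric (1) has infinite volume. This can be remedied without changing the fermion spectrum, since the Weyl equation and its conserved norm are conformally invariant. Multiply the fourteen dimensional metric by $W^2$, where
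$$W=(1+\rho_w^2+\rho_s^2)^{-1/8}.$$
The Killing fields and the potential are bounded in the metric (1). The coefficients of the four dimensional Einstein and gauge kinetic terms are therefore bounded by multiples of $\int W^{12}$ and $\int W^{10}$. Both integrals converge, since the volume of (1) grows quadratically.

Along a geodesic the four dimensional momenta $W^2\dot x_\mu$ are conserved. The speed in the extra directions, measured with (1), is then at most $CW^{-2}\le C(1+|\rho|)^{1/2}$. No geodesic reaches infinity at finite affine parameter, so the warped space-time is geodesically complete. Its curvature is, however, unbounded at infinity.

## Considerations and Acknowledgments

As in [1] and [11], the background is prescribed and the spinor is a test field. We have not shown that our backgrounds solve gravitational field equations. We have not treated the anomalies of the higher dimensional theory, or electro-weak symmetry breaking. The list of vortices is an input, so the results establish that the observed spectrum can be realized, and in which dimensions, without predicting it.

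The proposal of one magnetically coupled spinor on $\mathbb C^2\times\mathbb C^3$ is Maraner's [1], and the use of non-compact spaces for chirality is Wetterich's [8]. The description of quarks and leptons by line bundles on $\mathbb{CP}^1\times\mathbb{CP}^2$ appears in [5, 11]. Hitchin [20] discovered that squashing a Hopf fiber produces harmonic spinors. Vortex zero modes are due to Jackiw and Rossi [13], and Libanov and Troitsky [21] used them to replicate families. Our estimates follow the localization method of [22]. The gluing in Section 4 is modeled on the surgery of Bär and Dahl [23]. Family dependent versions of $\mathsf B-\mathsf L$ are familiar in model building.
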